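\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Tour}{\mathrm{Tour}}
\newcommand{\St}{\mathrm{St}}

\begin{document}

\title{Parametrized Metrical Task Systems in Every Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to polylogarithmic factors and in every finite metric space, the
deterministic competitive ratio of metrical task systems with a bounded number of
distinct requests. With unrestricted requests this ratio is $2n-1$ in every $n$-point
space. Bubeck and Rabani discovered that with few requests it depends on the space,
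and they computed it for uniform spaces and for one family of two-level trees. We show
that in general it is given by an explicit packing number $\Lambda$ of the space, which is
computable in polynomial time. Two requests force a ratio of $\Omega(\Lambda/\log^4 n)$,
and every set of $m$ requests admits an $O(m\Lambda\log^2 n)$-competitive algorithm.
The upper bound holds even for infinitely many requests that span an $m$-dimensional
linear space. For unweighted graphs and for weighted stars we also determine the
dependence on $m$, up to logarithmic factors. In a graph the answer is the size of the
largest Steiner tree on $m$ terminals. In particular, the ratio is
$\Theta(\mathrm{diameter})$ for bounded degree and bounded $m$, and it is
$\Theta(n^{1/k}m^{1-1/k})$ on grids of any fixed dimension $k$.
\end{abstract}

\section{Introduction}

\paragraph{Motivation.}
In a metrical task system, an online algorithm moves among the $n$ points of a metric
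space. Each request assigns a cost to every point. The algorithm pays for its movement
and for the point at which it serves the request. Borodin, Linial and Saks~\cite{BLS92}
introduced the model and proved that its deterministic competitive ratio is $2n-1$,
whatever the metric. This bound says little about the concrete problems that the model
contains. Paging~\cite{ST85}, the $k$-server problem~\cite{MMS90} and power
management~\cite{AIS08} all have far smaller ratios, because each of them allows only
special requests.

A theory that accounts for such problems has to take the request set into account.
Burley and Irani~\cite{BI97} made this set part of the model. For uniform metrics they
gave an algorithm whose ratio is within $O(\log n)$ of the best possible one. Bubeck and
Rabani~\cite{BR20} asked what can be predicted from the number $m$ of distinct requests.
They found two opposite behaviors. In a uniform space the deterministic ratio drops to
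$\Theta(m\log(en/m))$. In a space of widely separated pairs of points, it remains
$\Theta(n)$ even for $m=2$.

These examples leave the main question open: in which spaces does it help to have few
requests, and by how much? Gan, Sun and Umboh~\cite{GSU26} recently settled several
problems of~\cite{BR20} about the special case of costs in $\{0,\infty\}$. For general
costs, they point out that no result is known even for weighted stars.

\paragraph{Our results.}
We answer this question for deterministic algorithms, in every finite metric space and
up to polylogarithmic factors. We define an invariant $\Lambda$ of the space by a linear
program that mentions neither requests nor algorithms. If $m\ge2$ is bounded, or
polylogarithmic in $n$, then the competitive ratio is $\Lambda\cdot(\log n)^{\pm O(1)}$.
Primal solutions of the program yield adversaries that use only two requests. Dual
solutions yield algorithms.

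In its simplest form, $\Lambda$ counts the points that can be selected so that, in every
ball, their nearest-neighbor distances add up to at most the radius. It thus measures the
largest ``one-dimensional'' part of the space. This form is not correct in general, because
an offline solution can wait at a nearby pair of very close points while the algorithm is far
away. The full definition allows for such detours, and they can change the answer by a
polynomial factor.

For unweighted graphs and for weighted stars we obtain bounds that are tight up to
logarithmic factors for all $m$ simultaneously. The bounds for graphs have no explicit
dependence on the number of states. They are tight up to constant factors on grids, and on
all graphs of bounded degree when $m$ is bounded.

\section{Definitions and Results}

Let $\cM=(X,d)$ be a metric space with $n\ge 2$ points, called states. A request is a
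function $r:X\to[0,\infty]$ that is finite somewhere. Given an initial state $s_0$ and
requests $r_1,r_2,\dots$, a solution $s_1,s_2,\dots$ costs
$\sum_t \bigl(d(s_{t-1},s_t)+r_t(s_t)\bigr)$. An online algorithm chooses $s_t$ after seeing
$r_1,\dots,r_t$. It is $c$-competitive if its cost is at most $c$ times the optimal cost plus
a constant that does not depend on the sequence.

All requests are drawn from a set $\cR$ that is known in advance. Following~\cite{BR20},
we write $c^{\det}_{\cM,\cR}$ for the best deterministic competitive ratio, and
$c^{\det}_{\cM,m}$ for its supremum over $|\cR|\le m$. We assume throughout that $m\ge2$.
We say that $\cR$ has \emph{rank} at most $m$ if its members are finite and span a subspace
of $\RR^X$ of dimension at most $m$. Every upper bound that we prove on $c^{\det}_{\cM,m}$
also holds for $c^{\det}_{\cM,\cR}$ whenever $\cR$ has rank at most $m$.

The following was known.

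\begin{theorem}[Borodin et al.~\cite{BLS92}]\label{thm:bls}
With unrestricted requests, the deterministic competitive ratio is $2n-1$ in every $\cM$.
\end{theorem}

\begin{theorem}[Bubeck and Rabani~\cite{BR20}]\label{thm:br}
If $\cM$ is uniform and $m\le n$, then $c^{\det}_{\cM,m}=\Theta(m\log(en/m))$. If $\cM$
consists of $n/2$ pairs, with distance $1$ inside each pair and a sufficiently large distance
$C$ between pairs, then $c^{\det}_{\cM,2}=\Theta(n)$.
\end{theorem}

We now define the invariant. Scale $\cM$ to have diameter $1$, and let $B(z,s)$ denote the
closed ball of radius $s$ around $z$. Put
$$\nu(x)=\min_{y\ne x}d(x,y),\qquad i(x)=\lfloor\log_2\nu(x)\rfloor .$$
A \emph{route} with \emph{home} $x$ is a sequence of states $\gamma=(\gamma_i)_{i\le0}$,
indexed by the nonpositive integers, such that $d(\gamma_i,x)\le 2^{i-2}$ for all $i$. This
forces $\gamma_i=x$ for $i\le i(x)$, so there are finitely many routes. The \emph{load} of
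$\gamma$ at scale $i$ is
$$\ell_i(\gamma)=\begin{cases}
\nu(\gamma_i)+d(\gamma_i,\gamma_{i-1}) & \text{if } i(x)\le i\le 0,\\
0&\text{if } i<i(x).\end{cases}$$
Define $\Lambda(\cM)$ to be the maximum of $\sum_\gamma w_\gamma$ over all weights
$w_\gamma\ge0$ that satisfy
\begin{equation}\label{eq:lp}
\sum_{\gamma:\ \mathrm{home}(\gamma)\in B(z,2^i)} w_\gamma\,\ell_i(\gamma)\ \le\ 2^i
\qquad\text{for all } z\in X \text{ and } i\le 0.
\end{equation}

A route describes an offline solution that waits at $\gamma_i$ while the algorithm is at
distance about $2^i$ from its home. The load is what it pays to step aside to a nearest
neighbor and to change its waiting place. The routes with a given home are the paths of a
layered graph, and each load depends on one edge of the path. So~\eqref{eq:lp} can be
written as a flow program with $O(n^3)$ variables per scale, and $\Lambda(\cM)$ is
computable in polynomial time.

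Our main result is the following.

\begin{theorem}\label{thm:main}
For every finite metric space $\cM$ and every $m\ge 2$,
$$\Omega\left(\frac{\Lambda(\cM)}{\log^4 n}\right)\ \le\ c^{\det}_{\cM,2}\ \le\
c^{\det}_{\cM,m}\ \le\ O\left(m\,\Lambda(\cM)\log^2 n\right).$$
If $\cM$ is an ultrametric, then $c^{\det}_{\cM,2}=\Omega(\Lambda(\cM))$. If $\cM$ is a subset
of the real line, then $c^{\det}_{\cM,2}=\Theta(n)$.
\end{theorem}

The two spaces of Theorem~\ref{thm:br} have $\Lambda=1$ and $\Lambda=\Theta(\min\{n,C\})$,
respectively. In both, routes that never leave home suffice. Section~\ref{sec:discussion}
gives a space in which they do not.

For two standard classes of spaces we also determine the dependence on $m$. For a connected
unweighted graph $G$, let $\St_m(G)$ be the maximum, over sets $T$ of at most $m$ vertices, of
the number of edges in a smallest tree containing $T$. Thus $\St_2(G)$ is the diameter.

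\begin{theorem}\label{thm:graph}
If $\cM$ is the shortest-path metric of a connected unweighted graph $G$ with maximum degree
$\Delta$, then
$$\Omega\left(\frac{\St_m(G)}{\log m}\right)\ \le\ c^{\det}_{\cM,m}\ \le\
O\bigl(\St_m(G)\log(2\Delta)\bigr).$$
If $G$ is the grid $\{1,\dots,s\}^k$, with $k$ fixed and $m\le n$, then
$c^{\det}_{\cM,m}=\Theta(n^{1/k}m^{1-1/k})$.
\end{theorem}

In a weighted star, each state has a weight $\omega_x>0$, and $d(x,y)=\omega_x+\omega_y$ for
$x\ne y$. Let $n_k$ be the number of states with $2^k\le\omega_x<2^{k+1}$.

\begin{theorem}\label{thm:star}
If $\cM$ is a weighted star, then
$$\Omega\Bigl(\sum_k\min\{n_k,m\}\Bigr)\ \le\ c^{\det}_{\cM,m}\ \le\
O\Bigl(\sum_k\min\{n_k,m\log n\}\Bigr).$$
\end{theorem}

Table~\ref{tab:summary} collects these bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|}
\hline
metric space & lower bound & upper bound\\
\hline\hline
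arbitrary & $\Lambda/\log^4 n$ & $m\Lambda\log^2 n$\\ \hline
ultrametric & $\Lambda$ & $m\Lambda\log^2 n$\\ \hline
subset of the line & $n$ & $n$ \ \cite{BLS92}\\ \hline
unweighted graph & $\St_m/\log m$ & $\St_m\log(2\Delta)$\\ \hline
$k$-dimensional grid & $n^{1/k}m^{1-1/k}$ & $n^{1/k}m^{1-1/k}$\\ \hline
weighted star & $\sum_k\min\{n_k,m\}$ & $\sum_k\min\{n_k,m\log n\}$\\ \hline
\end{tabular}
\caption{Bounds on $c^{\det}_{\cM,m}$ for $2\le m\le n$, with constant factors omitted.}
\label{tab:summary}
\end{table}

The proofs build on several earlier ideas. From~\cite{BR20} we take the pair of requests with
geometrically graded costs, and the idea of repeatedly eliminating a fraction of the surviving
states. Our nested tours are modeled on the traversal algorithm of~\cite{BLS92}. Averaging over
many offline solutions goes back to~\cite{MMS90}. We use two results without proof: the
$\varepsilon$-net theorem~\cite{HW87}, and the Ramsey partitions of Mendel and
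Naor~\cite{MN07}.

\section{Proofs}

For the upper bounds we make two standard simplifications. First, we may assume that $\cR$ has
rank at most $m$. Indeed, if $|\cR|\le m$, replace each $r$ by
$\min\{r-\min r,\ 2\,\mathrm{diam}(\cM)\}$. Subtracting $\min r$ lowers the cost of all solutions
equally, and truncation does not increase the optimum. An algorithm that pays a truncated cost can
instead go to a minimizer of $r$ and come back.

Second, as in~\cite{BLS92}, we let time be continuous. Each request lasts one unit of time, the
algorithm may move at any moment, and waiting at $x$ during request $r$ costs $r(x)$ per unit of
time. A discrete algorithm can simulate this at no greater cost, by serving each request at the
cheapest state visited during it. The cost \emph{accrued} by a state in a time interval is the cost
of waiting there throughout the interval. As a function of the state, it lies in the span of $\cR$.
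We count each move of the offline solution as part of the algorithm's waiting period that follows
or contains it.

\begin{lemma}\label{lm:net}
Let $\cR$ have rank at most $m$.
\begin{enumerate}
\item[(a)] For every probability measure $\mu$ on $X$ there is a set $Z$ of $O(m)$ states in its
support with the following property. If $f\in\mathrm{span}(\cR)$ and $f\ge p$ on $Z$, then
$\mu\{x: f(x)<p\}\le\frac12$.
\item[(b)] Given $S\subseteq X$ and $p>0$, an online algorithm can wait until every state of $S$
has accrued a cost of at least $p$, by making $O(m\log n)$ visits to states of $S$ and paying a
service cost of at most $p$ per visit.
\end{enumerate}
\end{lemma}

\begin{proof}
A basis of $\mathrm{span}(\cR)$ maps $X$ into $\RR^m$, and the sets $\{f<p\}$ are preimages of
halfspaces. So they form a family of VC-dimension at most $m+1$. By the $\varepsilon$-net
theorem~\cite{HW87}, for a family of VC-dimension $v$ there are $O(v)$ points in the support of
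$\mu$ that meet every member of measure more than $\frac12$. This proves (a).

For (b), work in rounds. Let $A$ be the set of states of $S$ that have accrued less than $p$ so
far. Apply (a) to the uniform measure on $A$. Visit each state of $Z$, and wait there until it has
accrued at least $p$. This shrinks $A$ by at least half, so $A$ is empty after $1+\log_2 n$ rounds.
\end{proof}

We call the procedure in (b) \emph{clearing $S$ to level $p$}. Until the end of the proof of
Theorem~\ref{thm:main}, $\cM$ has diameter $1$, and we write $\Lambda=\Lambda(\cM)$ and
$L=\lceil\log_2(4n)\rceil$.

\begin{lemma}\label{lm:routes}
Let $\gamma$ be a route with home $x$.
\begin{enumerate}
\item[(a)] $\ell_i(\gamma)<3\cdot2^i$ for all $i$.
\item[(b)] In every solution of~\eqref{eq:lp}, the routes with home $x$ have total weight at most
$1$. Hence $\Lambda\le n$.
\item[(c)] There is a route $\gamma'$ with home $x$ that uses at most $L+1$ distinct states and
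satisfies $\ell_i(\gamma')\le\ell_i(\gamma)$ for $i\le i(x)+L$, and $\ell_i(\gamma')\le 2^i/(4n)$
for $i>i(x)+L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i\ge i(x)$. If $\gamma_i=x$ then $\nu(\gamma_i)<2^{i+1}$, and otherwise
$\nu(\gamma_i)\le d(\gamma_i,x)\le2^{i-2}$. Also $d(\gamma_i,\gamma_{i-1})\le 2^{i-1}$. This
proves (a). Every route with home $x$ has load $\nu(x)\ge2^{i(x)}$ at scale $i(x)$, which
proves (b).

For (c), choose $j$ to minimize $\nu(\gamma_j)$ subject to $i(x)\le j\le\min\{0,i(x)+L\}$, and set
$\gamma'_i=\gamma_{\min\{i,j\}}$. The loads at scales $i\le j$ do not change. At a scale $i>j$ the
new load is $\nu(\gamma_j)$. If $i\le i(x)+L$, this is at most $\nu(\gamma_i)$. Otherwise it is at
most $\nu(x)<2^{i(x)+1}\le2^{i-L}$.
\end{proof}

\begin{lemma}\label{lm:upper}
If $\cR$ has rank at most $m$, then $c^{\det}_{\cM,\cR}=O(m\Lambda\log^2 n)$.
\end{lemma}

\begin{proof}
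The dual of~\eqref{eq:lp} tells the algorithm how often to clear each ball. We arrange these
operations in a periodic tour. We then show that an offline solution that pays little during one
tour would yield a route that violates a dual constraint.

\medskip\noindent\emph{The dual.}
Divide the constraint~\eqref{eq:lp} by $2^i$. Only finitely many constraints are nontrivial. By
linear programming duality there are numbers $y_{z,i}\ge0$ with sum $\Lambda$ such that, with
$Y_i(x)=\sum_{z\in B(x,2^i)}y_{z,i}$, every route $\gamma$ with home $x$ satisfies
$\sum_i Y_i(x)\ell_i(\gamma)/2^i\ge1$. Put $\theta=1/(6(L+1))$. Then for every route $\gamma$
with home $x$,
\begin{equation}\label{eq:dual}
Y_i(x)\,\ell_i(\gamma)>3\theta\,2^i\quad\text{for some } i.
\end{equation}
Indeed, otherwise the route $\gamma'$ of Lemma~\ref{lm:routes}(c) would have
$\sum_i Y_i(x)\ell_i(\gamma')/2^i\le3\theta(L+1)+\Lambda/(4n)\le\frac34$.

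\medskip\noindent\emph{Stations.}
For each $i\le0$, scan the states $c$ with $Y_i(c)\ge\theta$ in nonincreasing order of $Y_i(c)$.
Select $c$ if its distance from every state already selected for this $i$ exceeds $2^{i+1}$. We
call a selected pair $J=(c,i)$ a \emph{station}, with \emph{center} $c$, \emph{size} $s_J=2^i$, and
\emph{period}
$$p_J=\theta\,2^i/Y_i(c)\ \le\ s_J.$$
By~\eqref{eq:dual} and Lemma~\ref{lm:routes}(a), there is at least one station. For fixed $i$, the
balls of radius $2^i$ around the selected centers are disjoint. Therefore
\begin{equation}\label{eq:budget}
\#\{\text{stations}\}\ \le\ \sum_J s_J/p_J\ \le\ \Lambda/\theta .
\end{equation}
The order of the scan guarantees the following.
\begin{equation}\label{eq:cover}
\text{If } Y_i(x)\ge\theta, \text{ then some station } J=(c,i) \text{ has } d(c,x)\le2^{i+1}
\text{ and } p_J\le\theta\,2^i/Y_i(x).
\end{equation}

Let $N$ be the set of centers. We define a graph on $N$ in which every edge has a period. Its edges
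are of two kinds.
\begin{itemize}
\item Every edge of a minimum spanning tree of $(N,d)$ is included, with period equal to its length.
\item For any two stations $J=(c,i)$ and $J'=(c',i+1)$ with $d(c,c')\le6\cdot2^i$, there is an edge
$cc'$ with period $\max\{p_J,p_{J'}\}$.
\end{itemize}
Let $G_k$ be the subgraph formed by the edges of period at most $2^k$. By the bottleneck property
of minimum spanning trees, two centers at distance at most $2^k$ lie in the same component of
$G_k$. In particular, $G_0$ is connected. Fix $k_0<0$ such that $2^{k_0}$ is smaller than the
period of every edge and every station.

Let $F_k$ be the length of a shortest spanning forest of $G_k$. We claim that
$$F_k\ \le\sum_{\text{tree edges } e:\ d(e)\le2^k}d(e)\ +\ 6\sum_{J:\ p_J\le2^k}s_J .$$
To see this, view the edges of the second kind in $G_k$ as edges between stations. Take a rooted
spanning forest of that graph, and charge each of its edges to the child station. Summing geometric
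series and using~\eqref{eq:budget}, we obtain
\begin{equation}\label{eq:forest}
\sum_k 2^{-k}F_k\ \le\ 2|N|+12\sum_J s_J/p_J\ \le\ 14\Lambda/\theta .
\end{equation}

\medskip\noindent\emph{The algorithm.}
For $k_0\le k\le0$ and each component $C$ of $G_k$, we define a procedure $\Tour(C,k)$ that starts
and ends at a fixed base point of $C$. For $k=k_0$ the component is a single center, and the
procedure is an instantaneous visit to it. For $k>k_0$, the procedure walks around a shortest
spanning tree of $C$ in $G_k$. Along the way it does the following.
\begin{itemize}
\item On first reaching the base point of a component $C'\subseteq C$ of $G_{k-1}$, it executes
$\Tour(C',k-1)$ twice.
\item On first reaching the center $c$ of a station $J$ with $2^{k-1}<p_J\le2^k$, it clears
$B(c,3s_J)$ to level $p_J$ and returns to $c$.
\end{itemize}
The algorithm executes $\Tour(N,0)$ again and again. We call each such execution a \emph{phase}.

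In one phase, each $\Tour(C,k)$ is executed $2^{-k}$ times. So the ball of a station $J$ is cleared
at most $1/p_J$ times, each time at a cost of $O(s_J\,m\log n)$. By~\eqref{eq:budget}
and~\eqref{eq:forest}, a phase costs the algorithm $O(m\log n\cdot\Lambda/\theta)=O(m\Lambda\log^2n)$.
The same bound holds for an unfinished last phase. It remains to show that every offline solution
pays at least $\varepsilon=1/100$ in every complete phase. Suppose that it pays less.

\medskip\noindent\emph{Sampling the offline solution.}
Going down from $k=0$, select one execution of each $\Tour(C,k)$ as follows. Of its two executions
inside the selected execution of its parent, take the one in which the offline solution pays less.
The selected executions are nested, and the offline solution pays less than $\varepsilon2^k$ during
each selected execution at level $k$. For $c\in N$, let $h(c)$ be the offline state at the moment of
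the selected execution of $\Tour(\{c\},k_0)$.

If $c\ne c'$ are joined by a path of edges of period at most $p\le1$, then their two moments belong
to one selected execution at level $\lceil\log_2p\rceil$. Hence
\begin{equation}\label{eq:close}
d(h(c),h(c'))\le2\varepsilon p .
\end{equation}
In particular, $d(h(c),h(c'))\le2\varepsilon\,d(c,c')$ for all $c,c'\in N$. Next, for every station
$J$ with center $c$,
\begin{equation}\label{eq:tight}
d(h(c),c)\le3s_J\quad\Longrightarrow\quad\nu(h(c))\le2\varepsilon p_J .
\end{equation}
Indeed, consider the selected execution at level $\lceil\log_2p_J\rceil$ for the component of $c$.
During it, $h(c)$ accrues at least $p_J$, while the offline solution pays less than
$2\varepsilon p_J$. So the offline solution occupies both $h(c)$ and some other state during this
execution, and the two are within distance $2\varepsilon p_J$.

\medskip\noindent\emph{Extracting a route.}
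Let $c^*\in N$ minimize $d(c,h(c))$, and put $x=h(c^*)$. For every $c\in N$,
$$d(h(c),x)\le2\varepsilon\,d(c,c^*)\le2\varepsilon\bigl(d(c,x)+d(c,h(c))\bigr)
\le2\varepsilon\bigl(2d(c,x)+d(x,h(c))\bigr).$$
Since $\varepsilon=1/100$, this gives
\begin{equation}\label{eq:home}
d(h(c),x)\le d(c,x)/16 .
\end{equation}
Call a scale $i\le0$ \emph{heavy} if $Y_i(x)\ge\theta$. For a heavy $i$, let $(c_i,i)$ be a station
as in~\eqref{eq:cover}, and let $p_i$ be its period. If neither $i$ nor $i+1$ is heavy, set
$\gamma_i=x$. Otherwise set $\gamma_i=h(c_j)$, where $j$ is a heavy scale in $\{i,i+1\}$ with the
smallest $p_j$. Since $d(c_j,x)\le2^{i+2}$, inequality~\eqref{eq:home} shows that $\gamma$ is a route
with home $x$.

We show that $\gamma$ violates~\eqref{eq:dual}. If $i$ is not heavy, then
$Y_i(x)\ell_i(\gamma)\le3\theta2^i$ by Lemma~\ref{lm:routes}(a). Now let $i$ be heavy. Then
$\gamma_i=h(c_j)$ for some $j$ with $p_j\le p_i$. By~\eqref{eq:home},
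$d(h(c_j),c_j)\le\frac{17}{16}2^{j+1}\le3\cdot2^j$, so~\eqref{eq:tight} gives
$\nu(\gamma_i)\le2\varepsilon p_i$.

If $l$ and $l+1$ are both heavy, then $d(c_l,c_{l+1})\le6\cdot2^l$. So these two centers coincide or
are joined by an edge of period $\max\{p_l,p_{l+1}\}$. Each of $\gamma_i$ and $\gamma_{i-1}$ has the
form $h(c_j)$ with $|j-i|\le1$ and $p_j\le p_i$. By~\eqref{eq:close}, both lie within
$2\varepsilon p_i$ of $h(c_i)$. Thus
$$\ell_i(\gamma)\le6\varepsilon p_i\le\theta\,2^i/Y_i(x).$$
So no scale satisfies~\eqref{eq:dual}, which is a contradiction.
\end{proof}

We turn to the lower bounds. In all of them, the requests are infinite outside a set
$U\subseteq X$, so the algorithm is in $U$ after the first request. Whenever the algorithm is at
$a\in U$, the adversary issues a request $r_a\in\cR$ that depends only on $a$. It satisfies
$0<r_a(a)\le\eta$, where $\eta$ is the smallest distance in $\cM$. We compare the algorithm with a
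weighted family of solutions, which we call \emph{hiders}.

\begin{lemma}\label{lm:average}
Suppose that hiders of total weight $W\le n$ can be maintained so that the following hold.
\begin{enumerate}
\item[(i)] When the algorithm is at $a$, every hider is at a state $y$ with $r_a(y)\le r_a(a)/n$.
\item[(ii)] When the algorithm moves from $a$ to $b$, the weighted sum of the distances that the
hiders then move is at most $K\,d(a,b)$.
\end{enumerate}
Then $c^{\det}_{\cM,\cR}\ge W/(K+1)$.
\end{lemma}

\begin{proof}
Suppose that the algorithm serves $r_a$ at $b$. It pays at least $d(a,b)$. It also pays at least
$r_a(a)$, whether or not $b=a$. The hiders serve $r_a$ where they are, and then move. Their weighted
cost is at most $r_a(a)+K\,d(a,b)$. So, up to an additive constant for the start, the cheapest hider
pays at most $(K+1)/W$ times the cost of the algorithm. That cost grows without bound.
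\end{proof}

The following pair of requests is adapted from~\cite{BR20}. Order $U$ as $y_1<\dots<y_q$, and give
each state one of two types, $\mathsf L$ or $\mathsf R$. The first request costs $\eta\,n^{l-q}$ at
each $y_l$ of type $\mathsf L$, and $0$ at the states of type $\mathsf R$. The second costs
$\eta\,n^{-l}$ at each $y_l$ of type $\mathsf R$, and $0$ at the states of type $\mathsf L$. Let
$r_a$ be the one that is positive at $a$. Call $y$ \emph{safe for $a$} if $y$ has type $\mathsf L$
and $y<a$, or if $y$ has type $\mathsf R$ and $y>a$. Every state that is safe for $a$ satisfies
condition (i).

\begin{lemma}\label{lm:line}
If $U$ is isometric to a set of $q\ge2$ points on the real line, then there are an order, types, and
$\lfloor q/2\rfloor$ hiders of weight $1$ that satisfy (i) and (ii) with $K=1$.
\end{lemma}

\begin{proof}
Use the order of the line. Give type $\mathsf L$ to the odd-numbered states and type $\mathsf R$ to
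the even-numbered ones. Hider $l$ is at $y_{2l}$ if $a\le y_{2l-1}$, and at $y_{2l-1}$ otherwise. It
is always safe, and it crosses the gap between $y_{2l-1}$ and $y_{2l}$ only when the algorithm does.
\end{proof}

The next lemma is Theorem~3.2 of~\cite{MN07}, combined with the proof of Lemma~2.1 there.

\begin{lemma}[Mendel and Naor~\cite{MN07}]\label{lm:ramsey}
For every $\alpha\ge8$ there is a random set $U\subseteq X$, with an ultrametric $\delta$ on it, such
that $d\le\delta\le8\alpha\,d$ on $U$ and $\Pr[x\in U]\ge n^{-16/\alpha}$ for every $x\in X$.
\end{lemma}

\begin{lemma}\label{lm:lower}
$c^{\det}_{\cM,2}=\Omega(\Lambda/\log^4n)$. If $\cM$ is an ultrametric, then
$c^{\det}_{\cM,2}=\Omega(\Lambda)$.
\end{lemma}

\begin{proof}
Take an optimal solution of~\eqref{eq:lp}, and replace each route by the route of
Lemma~\ref{lm:routes}(c). The total weight is still $\Lambda\le n$, and each home still carries
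weight at most $1$. The constraints~\eqref{eq:lp} now hold with $2\cdot2^i$ on the right-hand side.

Apply Lemma~\ref{lm:ramsey} with $\alpha=64(L+1)\ln n$, and put $D=8\alpha=O(\log^2n)$. Each state
is missing from $U$ with probability at most $16\ln n/\alpha=1/(4(L+1))$. Keep a route if $U$
contains each of its states and a fixed nearest neighbor of each. This happens with probability at
least $\frac12$. So we can fix $U$ and $\delta$ such that the kept routes have total weight at least
$\Lambda/2$. If $\cM$ is an ultrametric, take instead $U=X$, $\delta=d$ and $D=1$. Each kept route
$\gamma$ will be a hider of weight $w_\gamma$. By Lemma~\ref{lm:average}, it suffices to keep these
hiders safe with $K=66D^2$.

\medskip\noindent\emph{Order and types.}
Represent $(U,\delta)$ by a rooted tree with leaf set $U$, in which every internal node has at least
two children and is labeled by the diameter of its leaves. Order the leaves from left to right. If
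$y$ lies between $a$ and $b$ in this order, then $\delta(a,y)\le\delta(a,b)$.

Give a leaf type $\mathsf R$ if it is the last child of its parent, and type $\mathsf L$ otherwise.
Then the first leaf below any internal node has type $\mathsf L$, and the last has type $\mathsf R$.
The \emph{partner} $y'$ of a leaf $y$ is the last leaf below the parent of $y$ if $y$ has type
$\mathsf L$, and the first such leaf if $y$ has type $\mathsf R$. The smaller of $y$ and $y'$ has type
$\mathsf L$ and the larger has type $\mathsf R$. Hence, for every $a\in U$, at least one of them is
safe for $a$. Moreover,
\begin{equation}\label{eq:partner}
d(y,y')\le\min_{z\in U\setminus\{y\}}\delta(y,z).
\end{equation}
If $y$ lies on a kept route, the right-hand side is at most $D\,\nu(y)$.

\medskip\noindent\emph{The hiders.}
Let $\gamma$ be a kept route with home $x$, and let the algorithm be at $a$. Let $j_\gamma(a)$ be the
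largest $i\le0$ with $\delta(a,\gamma_i)>2^{i-2}$. If there is no such $i$, then $a=x$, and we put
$j_\gamma(a)=-\infty$ and $\gamma_{-\infty}=x$. The hider is at $y=\gamma_{j_\gamma(a)}$ if $y$ is safe
for $a$, and at $y'$ otherwise. We have
\begin{equation}\label{eq:near}
d(a,x)\le2^l\quad\text{for every integer } l \text{ with } j_\gamma(a)\le l\le0 .
\end{equation}
For $l=0$ this is trivial. For $l<0$, both $a$ and $x$ are within $2^{l-1}$ of $\gamma_{l+1}$.

If $j=j_\gamma(a)$ is finite, then $j\ge i(x)$. Indeed, otherwise $\gamma_j=x$, and so $a\ne x$,
whereas~\eqref{eq:near} gives $d(a,x)\le2^j<\nu(x)$. It follows that $\nu(\gamma_j)\le\ell_j(\gamma)$.
So the hider is within distance $D\,\ell_j(\gamma)$ of $\gamma_j$.

\medskip\noindent\emph{Their movement.}
Suppose that the algorithm moves from $a$ to $b\ne a$. Let $k$ be the smallest integer with
$\delta(a,b)\le2^{k-2}$, so that $2^k<8\,\delta(a,b)$. For $i\ge k$, the ultrametric inequality shows
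that $\delta(a,\gamma_i)>2^{i-2}$ if and only if $\delta(b,\gamma_i)>2^{i-2}$.

Suppose first that $j_\gamma(a)$ or $j_\gamma(b)$ is at least $k$. Then the two have a common value
$j$, and $\delta(a,\gamma_j)>\delta(a,b)$. So $\gamma_j$ lies outside the closed interval between $a$
and $b$ in the order. It is therefore safe for both or for neither, and the hider does not move.

For every other hider, both indices are at most $k'=\min\{k,0\}$. We bound its movement by passing
through $\gamma_{k'}$. Let $e\in\{a,b\}$ and $j=j_\gamma(e)$. The distance from $\gamma_{k'}$ to the
position of the hider for $e$ is at most
$$D\sum_{j\le l\le k'}\ell_l(\gamma)\ +\ \mathbf 1[j=-\infty]\cdot\delta(a,b).$$
The last term comes from~\eqref{eq:partner}, since $j=-\infty$ implies that the home is $e$. The
routes with home $e$ have total weight at most $1$. By~\eqref{eq:near}, a route contributes to the sum
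at scale $l$ only if its home lies in $B(e,2^l)$. So the weighted sum of these distances is at most
$$D\sum_{l\le k'}2\cdot2^l+\delta(a,b)\ \le\ 33D\,\delta(a,b).$$
Adding the bounds for $e=a$ and $e=b$ gives $66D\,\delta(a,b)\le66D^2d(a,b)$, as required.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:main}}
The bounds in terms of $\Lambda$ are Lemmas~\ref{lm:upper} and~\ref{lm:lower}. The statement about
the line follows from Lemmas~\ref{lm:average} and~\ref{lm:line} and Theorem~\ref{thm:bls}.
\end{proofof}

From now on we no longer normalize the diameter.

\begin{lemma}\label{lm:graph-upper}
Let $\cM$ be the metric of a connected unweighted graph $G$ with maximum degree $\Delta$. If $\cR$
has rank at most $m$, then $c^{\det}_{\cM,\cR}=O(\St_m(G)\log(2\Delta))$.
\end{lemma}

\begin{proof}
The algorithm works in phases and maintains positive weights on the states, starting from
$u_0\equiv1$. In phase $t+1$ it takes the set $Z$ of Lemma~\ref{lm:net}(a) for the measure
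proportional to $u_t$. It visits each state of $Z$, and waits there until that state has accrued at
least $1$ in this phase. The set $Z$ splits into $O(1)$ groups of at most $m$ states. Also,
$\St_m(G)$ is at least the diameter and at least $\min\{m,n\}-1$. So a phase costs $O(\St_m(G))$.

Let $H$ be the set of states that accrue at least $1$ in the phase. It carries at least half of the
total weight of $u_t$. With $\beta=1/(10\Delta)$, define
$$u_{t+1}(y)=\beta^{\mathbf 1[y\in H]}\,u_t(y)+\sum_{x\in X}\beta^{\max\{1,d(x,y)\}}\,u_t(x).$$
For each $x$ we have
$\sum_y\beta^{\max\{1,d(x,y)\}}\le\beta+\sum_{l\ge1}(\Delta\beta)^l\le\frac1{10}+\frac19$.
So in each phase the total weight is multiplied by at most
$\frac12+\frac1{20}+\frac1{10}+\frac19<\frac45$.

Suppose that an offline solution has paid $z$ by the end of phase $t$ and is then at $y$. We claim
that $u_t(y)\ge\beta^z$. This follows by induction on $t$. If the solution stays at $y$ throughout a
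phase, it pays at least $\mathbf 1[y\in H]$ in it. If it starts the phase at $x$, moves, and ends at
$y$, it pays at least $\max\{1,d(x,y)\}$. Hence $\beta^z\le n(4/5)^t$, that is,
$t=O(z\log(2\Delta)+\log n)$.
\end{proof}

\begin{lemma}\label{lm:graph-lower}
Suppose that a connected unweighted graph has $j$ vertices at pairwise distances at least $\lambda$,
where $2\le j\le m$ and $\lambda\ge1$. Then its metric $\cM$ has $c^{\det}_{\cM,m}=\Omega(j\lambda)$.
\end{lemma}

\begin{proof}
If $\lambda<4$, let $U$ consist of the $j$ vertices, and let $r_a$ be $\eta$ at $a$ and $0$ on the
rest of $U$. Keep one hider at each vertex of $U$ other than the one occupied by the algorithm.
Lemma~\ref{lm:average} applies with $W=j-1$ and $K=1$.

Otherwise let $s=\lfloor\lambda/4\rfloor$. From each of $\lfloor j/2\rfloor$ of the given vertices,
take a shortest path with $s$ edges. These paths are at pairwise distances at least $2s$. Let $U$ be
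their union. Give each path its own two requests and its own hiders, as in Lemma~\ref{lm:line}, and
let these two requests vanish on the other paths. This uses at most $m$ requests.

The hiders of a path position themselves according to the last state that the algorithm occupied on
that path, which we initialize arbitrarily. If the algorithm moves within a path, the hiders together
move at most as far as it does. If it moves to another path, it pays at least $2s$, and the hiders
together move at most $s$. So Lemma~\ref{lm:average} applies with $K=1$ and
$W\ge\lfloor j/2\rfloor\cdot s/2$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:graph}}
The upper bound is Lemma~\ref{lm:graph-upper}. For the lower bound, take a set of terminals that
attains $\St_m(G)$. List it as $t_1,t_2,\dots$, always choosing next a terminal farthest from those
already listed. For $j\ge2$, let $\lambda_j=d(t_j,\{t_1,\dots,t_{j-1}\})$. Then $t_1,\dots,t_j$ are at
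pairwise distances at least $\lambda_j$, and $\St_m(G)\le\sum_j\lambda_j$. Since
$\sum_{j=2}^m1/j\le\ln m$, some $j$ has $j\lambda_j\ge\St_m(G)/\ln m$. Now apply
Lemma~\ref{lm:graph-lower}.

In the grid $\{1,\dots,s\}^k$, consider a nearly evenly spaced subgrid with $\lceil m^{1/k}\rceil$
points per side. It contains $m$ vertices at pairwise distances $\Omega(s/m^{1/k})$, so
Lemma~\ref{lm:graph-lower} gives the lower bound $\Omega(s\,m^{1-1/k})$. The $O(m)$ vertices of the
subgrid, together with any $m$ terminals, can be connected by $O(m)$ paths of length $O(s/m^{1/k})$.
So $\St_m=O(s\,m^{1-1/k})$, and Lemma~\ref{lm:graph-upper} gives the matching upper bound.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:star}}
Let \emph{class $k$} be the set of states with $2^k\le\omega_x<2^{k+1}$.

For the lower bound, let $U$ contain $\min\{n_k,m\}$ states from each class $k$. List $U$ as
$y_1,\dots,y_q$ in nondecreasing order of weight, and give $y_l$ the color $l\bmod m$. Within $U$,
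each class has at most one state of each color. There is one request for each color. It costs
$\eta\,n^{-l}$ at each $y_l$ of that color, and $0$ on the rest of $U$. For $2\le l\le q$, hider $l$
is at $y_{l-1}$ if the algorithm is at a state $y_j$ with $j\ge l$ and $j\equiv l\pmod m$. Otherwise it
is at $y_l$. Condition (i) of Lemma~\ref{lm:average} holds.

Suppose that the algorithm enters or leaves a state $a$ of class $k$. This displaces or releases at
most one hider in each class $k'\le k$, at a total cost of at most
$\sum_{k'\le k}2\cdot2^{k'+1}\le8\omega_a$. So condition (ii) holds with $K=8$. Since
$W=q-1\ge q/2$, the lower bound follows.

For the upper bound, define a procedure $\Tour(k)$. If $k$ is below the lightest nonempty class, it
does nothing. Otherwise it executes $\Tour(k-1)$ twice, and then clears class $k$ to level $2^k$. It
does so by Lemma~\ref{lm:net}(b) or by visiting all $n_k$ states, whichever bound on the number of
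visits is smaller. We charge $2\omega_x$ for each entry to a state $x$, which covers all movement up
to an additive constant. The algorithm repeats $\Tour(k^*)$, where $k^*$ is the heaviest nonempty
class. Each repetition costs $O\bigl(2^{k^*}\sum_k\min\{n_k,m\log n\}\bigr)$.

We claim that an offline solution that stays in classes at most $k$ during an execution of $\Tour(k)$
pays at least $2^k$ in it. The claim is vacuous below the lightest class. If the solution ever occupies
a state of class $k$, then it either stays there throughout or moves to or from it. In both cases it
pays at least $2^k$. Otherwise, by induction, it pays at least $2^{k-1}$ in each of the two executions
of $\Tour(k-1)$. The case $k=k^*$ completes the proof.
\end{proofof}

\section{Discussion}\label{sec:discussion}

\paragraph{Open problems.}
Theorem~\ref{thm:main} leaves a gap of $O(\log^6n)$ for bounded $m$. Some gap is unavoidable with this
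invariant, because uniform spaces have $\Lambda=1$ and $c^{\det}_{\cM,2}=\Theta(\log n)$. We do not know
whether $c^{\det}_{\cM,2}$ always lies between $\Omega(\Lambda)$ and $O(\Lambda\log n)$.

For $m$ polynomial in $n$, we have not determined the ratio in general spaces. The factor $m$ in
Theorem~\ref{thm:main} is needed for uniform spaces, but Theorem~\ref{thm:graph} shows that the true
dependence on $m$ varies with the geometry. It would also be interesting to remove the factor $\log m$
from Theorem~\ref{thm:graph}, and to find an analogue of $\Lambda$ for costs in $\{0,\infty\}$.

\paragraph{Why routes are needed.}
Take $q^2$ copies of a path of $q$ unit-spaced points, and let points in different copies be at distance
$16q^2$. In these units, the constraint of~\eqref{eq:lp} at the largest scale gives $\Lambda\le16q^2$.
So for bounded $m$ the competitive ratio is $O(n^{2/3}\log^2n)$.

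Now extend each path by one point, at distance $q^{-3}$ from one of its ends. Routes that never leave
home still have total weight $O(q^2)$. Consider instead the routes that are at the new point of their own
copy at the two largest scales, and at home at all smaller scales. Giving weight $\frac14$ to one such
route for each original point satisfies~\eqref{eq:lp}. So $\Lambda=\Omega(n)$. Adding $O(n^{2/3})$ points,
each almost on top of an existing point, thus raises the ratio to $\Omega(n/\log^4n)$.

\paragraph{Leaky randomization.}
Against an oblivious adversary, the randomized ratio is $O(\log^2n)$ in every space, even with
unrestricted requests~\cite{BCLL21}. This is tight for some spaces~\cite{BCR23}. So for bounded $m$,
$\Lambda$ also measures the advantage of randomization, up to polylogarithmic factors.

Bubeck and Rabani~\cite{BR20} observed that in their space of pairs this advantage disappears once the
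adversary learns one bit about the state of the algorithm at each step. The same is true in every space,
up to polylogarithmic factors. The adversary of Lemma~\ref{lm:lower} only needs to know the type of the
current state, and the comparison in Lemma~\ref{lm:average} holds for every outcome of the algorithm's
coins. So every space has a fixed two-coloring whose disclosure at each step forces a ratio of
$\Omega(\Lambda/\log^4n)$ on randomized algorithms, using only two requests.

\end{document}
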